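\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Ex}[Remark]{Example}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\state}[1]{\varphi \left[ #1 \right]}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\renewcommand{\phi}{\varphi}
\newcommand{\br}{\medskip\noindent}
\allowdisplaybreaks[1]

\title[Pseudo-orthogonal Sheffer polynomials]{Pseudo-orthogonal Sheffer polynomials in non-commuting variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

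\begin{abstract}
We find all the states on polynomials in $n$ non-commuting variables for which some free Sheffer family is pseudo-orthogonal. The state need not be tracial or faithful, and its covariance may be degenerate. We also define multivariate $q$-Sheffer families, and solve the same problem for every $0 < \abs{q} < 1$, for states with non-degenerate covariance. For such $q$ and $n \geq 2$ there are exactly two classes of solutions. One consists of sums of creation, preservation and annihilation operators on the $q$-Fock space. The other couples a $q$-Gaussian family to a family of matrices. In particular, the general Al-Salam--Chihara polynomials have no counterpart in this setting.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
A Sheffer family is a sequence of polynomials with an exponential generating function of the form $\exp(x U(w) - \rho(w))$. Meixner \cite{Meixner} listed the ones which are orthogonal. His question can be asked for other types of generating functions. If the exponential is replaced by a resolvent, the answer is the free Meixner class \cite{Ans03}. If it is replaced by an infinite product of resolvents depending on a parameter $q$, the answer is the class of Al-Salam--Chihara polynomials, see \cite{AC} and \cite[Theorem 4.8]{Ans04}.

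\br
The resolvent makes sense for several non-commuting variables as well. In \cite{Ans04}, Anshelevich defined multivariate free Sheffer families by
\begin{equation}
\label{Free}
\sum_{\vec{u}} P_{\vec{u}}(\mb{x}) w_{\vec{u}} = \bigl(1 - \mb{x} \cdot \mb{U}(\mb{w}) + \mb{R}(\mb{U}(\mb{w})) \bigr)^{-1},
\end{equation}
where $\mb{R}$ is the free cumulant generating function of a functional $\phi$. The family is \emph{pseudo-orthogonal} if its members of different degrees are orthogonal with respect to $\phi$. Theorem 3.21 of that paper is a necessary condition for this property: if the covariance is non-degenerate, then $\mb{U}$ is determined by $\mb{R}$. It does not say which $\phi$ occur.

\br
Later work gave partial answers, for states with identity covariance. By \cite{Ans08}, the series $\mb{R}$ has to satisfy a quadratic equation. The states for which the monic polynomials \eqref{Free} are fully orthogonal were characterized in \cite{Ans08} in the faithful case, and in \cite{Ans07} in general, where they were realized on a Fock space. Anshelevich and Mashburn \cite{AM} studied a wider class of Fock spaces of the same kind, with resolvent-type generating functions for the Wick polynomials. All three papers also contain results on the tracial case. For $q \neq 0$, the multivariate theory is left open in \cite{Ans04} already at the level of the definition of Appell polynomials.

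\br
In Section~\ref{Section:Sheffer} we define $q$-Sheffer families in $n$ variables for all $q \in (-1,1)$. They reduce to \eqref{Free} for $q=0$, and to the families of \cite[Theorem 4.8]{Ans04} for $n=1$. The rest of the paper solves Meixner's problem for them.

\br
Section~\ref{Section:Free} treats $q=0$. Theorem~\ref{Thm:Free} lists all the states with a pseudo-orthogonal free Sheffer family, with no assumption on the state. For each $n$ the list consists of finitely many families. Each is parametrized by vectors, self-adjoint matrices and positive matrices, which are not subject to any equations.

\br
Section~\ref{Section:Q} treats $q \neq 0$ and $n \geq 2$, where the answer is shorter and the proof is much longer. Here we keep the hypothesis of \cite[Theorem 3.21]{Ans04} that the covariance is non-degenerate. According to Theorem~\ref{Thm:Q}, up to additive constants the only solutions are the distributions of
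\[
a^\ast(\xi_i) + p(T_i) + a(\xi_i)
\]
on the $q$-Fock space, which are operators of the kind studied in \cite{Ans01}, and of
\[
\begin{pmatrix} 0 & \zeta_i^\ast \\ \zeta_i & T_i \end{pmatrix} \ot 1 + \begin{pmatrix} 1 & 0 \\ 0 & q \end{pmatrix} \ot \bigl(a^\ast(\eta_i) + a(\eta_i) \bigr).
\]
The state is not assumed to be tracial, faithful, or infinitely divisible. We show that the generating function of the inner products satisfies an overdetermined first-order system, and solve this system using modules over the free skew field.

\section{Multivariate $q$-Sheffer families}
\label{Section:Sheffer}

\subsection{Notation}
Let $\mf{C}\langle \mb{x} \rangle$ be the algebra of polynomials in non-commuting self-adjoint variables $x_1, \ldots, x_n$. A \emph{state} is a unital linear functional $\phi$ on it with $\state{P^\ast P} \geq 0$. Its covariance is the Hermitian matrix $\state{x_i x_j} - \state{x_i} \state{x_j}$. For a multi-index $\vec{u}$ of length $\abs{\vec{u}} = k$, write $x_{\vec{u}} = x_{u(1)} \cdots x_{u(k)}$. A monic family consists of polynomials $P_{\vec{u}} = x_{\vec{u}} + \text{lower-order terms}$, with $P_\emptyset = 1$. It is pseudo-orthogonal if $\state{P_{\vec{u}}^\ast P_{\vec{v}}} = 0$ for $\abs{\vec{u}} \neq \abs{\vec{v}}$. Inner products are linear in the second argument, and $\xi^\ast$ is the functional $\ip{\xi}{\cdot}$.

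\subsubsection{$q$-derivatives}
Fix $q \in (-1,1)$. Let $z_1, \ldots, z_n$ be non-commuting indeterminates, and $\mc{H}$ the Hilbert space for which they are an orthonormal basis. Thus vectors in $\mc{H}$ are linear polynomials, and can be multiplied. Let $\sigma$ be the substitution $\mb{z} \mapsto q \mb{z}$. Define $D_i$ by
\[
D_i z_j = \delta_{ij}, \qquad D_i(fg) = (D_i f) g + \sigma(f) D_i g,
\]
and let $D(\xi) = \sum_i \ip{\xi}{z_i} D_i$. We also use the operators $\partial_i$ given by $\partial_i 1 = 0$, $\partial_i(z_j f) = \delta_{ij} f$. For $q=0$ they coincide with $D_i$.

\br
For $f$ homogeneous of degree $k$, define $\hat{f} \in \mc{H}^{\ot k}$ by
\[
\ip{\xi_1 \ot \cdots \ot \xi_k}{\hat{f}} = D(\xi_k) \cdots D(\xi_1) f.
\]
If monomials are identified with simple tensors, $f \mapsto \hat{f}$ is the operator $\sum_\pi q^{\mathrm{inv}(\pi)} \pi$, the sum being over all permutations of the factors. This operator is real, symmetric and positive definite \cite{BS}. It turns $\mf{C}\langle \mb{z} \rangle$ into the algebraic $q$-Fock space $\mc{F}_q(\mc{H})$, with vacuum vector $1$ and with creation, annihilation and preservation operators
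\[
a^\ast(\xi) f = \xi f, \qquad a(\xi) = D(\xi), \qquad p(T) = \sum_j (T z_j) D_j.
\]
In particular, only constants are annihilated by all the $D_i$. Let $z^{[\vec{u}]}$ be the polynomial $f$ with $\hat{f} = z_{u(1)} \ot \cdots \ot z_{u(k)}$. These \emph{divided monomials} form a basis, have real coefficients, and satisfy $D_i z^{[j, \vec{u}]} = \delta_{ij} z^{[\vec{u}]}$. They equal $z_{\vec{u}}$ for $q=0$, and $z^k/[k]_q!$ for $n=1$.

\subsubsection{Two sets of variables}
Let $w_1, \ldots, w_n$ be a second set of non-commuting indeterminates. Each of the three sets $\mb{x}, \mb{z}, \mb{w}$ commutes with the other two. A monomial in $\mb{z}, \mb{w}$ is the product of a $z$-word and a $w$-word, and the pair of their lengths is its \emph{bidegree}. The ring of power series in $\mb{z}, \mb{w}$ has no zero divisors. A series is \emph{balanced} if all of its terms have bidegrees $(k,k)$.

\br
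Denote by $f \mapsto \bar{f}$ the conjugate-linear automorphism of this ring which exchanges $z_i$ and $w_i$. It preserves the order of the factors. For an operator $X$, let $\bar{X} f = \ol{X \bar{f}}$. So $\bar{D}_i$, $\bar{\partial}_i$, $\bar{\sigma}$ and $\bar{D}(\xi) = \ol{D(\xi)}$ act on the $w$ variables.

\subsection{The definition}
\begin{Defn}
A monic family is \emph{$q$-Sheffer} if $H = \sum_{\vec{u}} P_{\vec{u}}(\mb{x}) w^{[\vec{u}]}$ satisfies
\begin{equation}
\label{Sheffer}
\bar{D}_j H = \Bigl( \sum_{i=1}^n V_{ji}(\mb{w}) x_i - \rho_j(\mb{w}) \Bigr) H, \qquad j = 1, \ldots, n,
\end{equation}
for some power series $V_{ji}, \rho_j$ with $V(0) = I$. It is \emph{$q$-Appell} if $V = I$.
\end{Defn}

\noindent
Every choice of $V, \rho$ determines such a family recursively.

\begin{Ex}
Put $U_i = \sum_j w_j V_{ji}$ and $\rho = \sum_j w_j \rho_j$. For $q=0$, equation~\eqref{Sheffer} says that $H = (1 - \mb{x} \cdot \mb{U} + \rho)^{-1}$. This is \eqref{Free}, since $\mb{U}$ is invertible under composition. For $n=1$, it says that
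\[
H = \prod_{k=0}^\infty \frac{1}{1 - (1-q) \bigl(x U(q^k w) - \rho(q^k w)\bigr)}.
\]
These are the generating functions of \cite[Theorem 4.8]{Ans04}, and $U(w) = w$ gives the $q$-Appell polynomials of that paper.
\end{Ex}

\noindent
Inverting the matrix $V$, we can write \eqref{Sheffer} as
\begin{equation}
\label{Model}
x_i H = \bar{X}_i H, \qquad X_i = \sum_j W_{ij}(\mb{z}) D_j + f_i(\mb{z}),
\end{equation}
where $W_{ij}, f_i$ are arbitrary power series with $W(0) = I$. For $n=1$ and $W = 1$, such operators appear in Nica's approach to $q$-cumulants \cite{Nica}.

\subsection{The Gram series}
\begin{Lemma}
\label{Lemma:Gram}
The family \eqref{Model} is pseudo-orthogonal with respect to some unital functional $\phi$ if and only if there is a balanced series $K$ with constant term $1$ such that $X_i K = \bar{X}_i K$ for all $i$. In this case
\[
K = \sum_{\vec{u}, \vec{v}} \state{P_{\vec{u}}^\ast P_{\vec{v}}} z^{[\vec{u}]} w^{[\vec{v}]},
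\]
and $\state{P}$ is the constant term of $P(\mb{X}) 1$.
\end{Lemma}

\begin{proof}
Let $H^\ast = \sum P_{\vec{u}}^\ast z^{[\vec{u}]}$, so that $H^\ast x_i = X_i H^\ast$. If the family is pseudo-orthogonal, then $K = \state{H^\ast H}$ is balanced and $X_i K = \state{H^\ast x_i H} = \bar{X}_i K$. Also, $\state{H^\ast P} = P(\mb{X}) \state{H^\ast} = P(\mb{X}) 1$.

\br
Conversely, given $K$, define a sesquilinear form on $\mf{C}\langle \mb{x} \rangle$ by letting $\ip{P_{\vec{u}}}{P_{\vec{v}}}$ be the coefficient of $z^{[\vec{u}]} w^{[\vec{v}]}$. The equations say that $\ip{x_i P}{Q} = \ip{P}{x_i Q}$. So $\ip{P}{Q} = \state{P^\ast Q}$ for $\phi = \ip{1}{\cdot}$.
\end{proof}

\noindent
For a bilinear map $\gamma$ from $\mc{H} \times \mc{H}$ to homogeneous quadratic polynomials in $\mb{z}$, define the operators
\[
Y(\xi) = \xi + \sum_j \gamma(\xi, z_j) D_j.
\]
In this and similar sums, $\set{z_j}$ may be replaced by any orthonormal basis.

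\begin{Prop}
\label{Prop:Normal}
A state $\phi$ with non-degenerate covariance has a pseudo-orthogonal $q$-Sheffer family if and only if $\state{P}$ is the constant term of $P(\mb{X})1$ for operators
\begin{equation}
\label{Normal}
X_i = m_i + Y(\xi_i) + p(T_i) + D(\xi_i)
\end{equation}
with the following properties. The $m_i$ are real, the $T_i$ are self-adjoint, $\set{\xi_i}$ is a basis of $\mc{H}$, and there is a balanced series $K = \bar{K}$ with constant term $1$ such that
\begin{align}
\label{K}
\bar{D}(\xi) K &= Y(\xi) K \quad \text{for all } \xi \in \mc{H}, \\
\label{T}
p(T_i) K &= \ol{p(T_i)} K \quad \text{for all } i.
\end{align}
\end{Prop}

\begin{proof}
Let $K$ be as in Lemma~\ref{Lemma:Gram}. Since $\phi$ is a state, $K = \bar{K}$. The part of $K$ of bidegree $(1,1)$ is the covariance form. A linear change of $\mb{z}$, with the conjugate change of $\mb{w}$, turns it into $\sum z_j w_j$. The operators $X_i$ keep their form, except that $W(0)$ is now an invertible matrix.

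\br
Let $X_i^{(k)}$, $k \geq -1$, be the part of $X_i$ which raises the degree by $k$. Then $X_i^{(-1)} = D(\xi_i)$ for a basis $\set{\xi_i}$. Since $K$ is balanced, $X_i^{(k)} K = \bar{X}_i^{(-k)} K$ for each $k$. Compare the terms of degree $0$ and $1$ in $\mb{w}$. For $k \geq 2$ we find that $X_i^{(k)}$ annihilates $1$ and each $z_j$, and so is zero. For $k=1$ we get $X_i^{(1)} 1 = \xi_i$, so that $X_i^{(1)} = Y(\xi_i)$ for a unique $\gamma$. For $k=0$ we get $X_i^{(0)} = m_i + p(T_i)$ with $m_i$ real and $T_i$ self-adjoint. The full equations for $k = 1, 0$ are \eqref{K}, \eqref{T}.

\br
For the converse, change the variables so that $D(\xi_i)$ becomes $D_i$, and use Lemma~\ref{Lemma:Gram}.
\end{proof}

\noindent
For $n=1$, the operator \eqref{Normal} has Jacobi parameters $m + a [k]_q$ and $[k]_q (t + c [k-1]_q)$, which are those of the Al-Salam--Chihara polynomials.

\section{The free case}
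\label{Section:Free}

\subsection{A Fock space}
Choose finite-dimensional Hilbert spaces $L_0 = \mf{C} \Omega, L_1, \ldots, L_k$ and $R_0, \ldots, R_k$, all non-zero except possibly $R_0$. For each pair $(a,b)$, choose a positive semi-definite operator $G_{ab}$ on $R_a \ot L_b$. Let
\[
\mc{E} = \bigoplus_a L_a \ot R_a, \qquad \mc{B} = \bigoplus_a \mathrm{End}(L_a).
\]
Regroup the factors in the tensor powers of $\mc{E}$ as
\[
\mc{E}^{\ot m} = \bigoplus_{a_1, \ldots, a_m} L_{a_1} \ot (R_{a_1} \ot L_{a_2}) \ot \cdots \ot (R_{a_m} \ot L_0), \qquad \mc{E}^{\ot 0} = L_0.
\]
On each summand, use the semi-definite inner product given by $1 \ot G_{a_1 a_2} \ot \cdots \ot G_{a_m 0}$, and take different summands to be orthogonal. The algebra $\mc{B}$ acts on the leftmost factor $L_{a_1}$, and on $L_0$ by a character $\chi$. This is a $\ast$-representation on $\bigoplus_m \mc{E}^{\ot m}$.

\br
For $\xi \in \mc{E}$, let $\ell(\xi)$ be the operator of tensoring with $\xi$ on the left. It has the adjoint
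\[
\ell(\xi)^\ast \Omega = 0, \qquad \ell(\xi)^\ast (\eta \ot \zeta) = \ip{\xi}{\eta}_{\mc{B}} \, \zeta \quad (\eta \in \mc{E}, \ \zeta \in \mc{E}^{\ot m}).
\]
Here different summands of $\mc{E}$ are orthogonal for the $\mc{B}$-valued form, while on $L_a \ot R_a$,
\begin{equation}
\label{Form}
\ip{l \ot r}{l' \ot r'}_{\mc{B}} = \ip{l}{l'} \bigoplus_b (r^\ast \ot 1) G_{ab} (r' \ot 1).
\end{equation}

\subsection{The classification}
\begin{Thm}
\label{Thm:Free}
A state on $\mf{C}\langle x_1, \ldots, x_n \rangle$ has a pseudo-orthogonal free Sheffer family if and only if it is the joint distribution, with respect to $\Omega$, of operators
\[
S_i = \ell(\xi_i) + b_i + \ell(\xi_i)^\ast
\]
on one of these Fock spaces, where $\xi_1, \ldots, \xi_n$ span $\mc{E}$ and $b_1, \ldots, b_n \in \mc{B}$ are self-adjoint.
\end{Thm}

\noindent
Since $\sum_a \dim L_a \dim R_a \leq n$, there are finitely many choices of the dimensions. The splitting of $\mc{E}$ into left and right factors is the one Bravyi and Vyalyi \cite{BV} used for commuting local Hamiltonians.

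\begin{proof}
In \eqref{Model}, write
\[
\bar{W}_{ij} = \delta_{ij} + \sum_s B_{ij}^s w_s + \sum_{s,t} C_{ij}^{st} w_s w_t + \ldots, \qquad \bar{f}_i = m_i + \sum_s g_{is} w_s + \ldots.
\]
For $q=0$, that equation is the recursion $x_i = P_i + m_i$,
\begin{equation}
\label{Recursion}
\begin{split}
x_i P_s &= P_{(i,s)} + m_i P_s + \sum_j B_{ij}^s P_j + g_{is}, \\
x_i P_{(s,t,\vec{u})} &= P_{(i,s,t,\vec{u})} + m_i P_{(s,t,\vec{u})} + \sum_j B_{ij}^s P_{(j,t,\vec{u})} \\
&\quad + g_{is} P_{(t,\vec{u})} + \sum_j C_{ij}^{st} P_{(j,\vec{u})} + \ldots
\end{split}
\end{equation}
(compare \cite{Ans08}). The omitted terms have degree at most $\abs{\vec{u}}$, and come from the omitted terms of $\bar{W}, \bar{f}$.

\br
Suppose the family is pseudo-orthogonal. The quotient $\mc{F}$ of $\mf{C}\langle \mb{x} \rangle$ by the polynomials of norm zero is the orthogonal sum of the spaces $\mc{F}_m = \mathrm{span} \set{P_{\vec{u}} : \abs{\vec{u}} = m}$. Left multiplication by $x_i$ is symmetric and raises the degree by at most one. So it equals $a_i + b_i + a_i^\ast$, where $a_i P_{\vec{u}} = P_{(i, \vec{u})}$, and $b_i = b_i^\ast$ preserves each $\mc{F}_m$. By \eqref{Recursion}, as operators on $\mc{F}$,
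\begin{equation}
\label{Module}
b_i a_s = m_i a_s + \sum_j B_{ij}^s a_j, \qquad a_i^\ast a_s a_t = g_{is} a_t + \sum_j C_{ij}^{st} a_j.
\end{equation}
Let $\mc{E}$ be the span of the operators $a_i$, and $\mc{B}$ the unital $\ast$-algebra generated by all $b_i$ and $a_i^\ast a_s$. Then $\mc{B} \mc{E} \subset \mc{E}$ by \eqref{Module}, and $\mc{B}$ acts on $\mc{F}_0$ by a character $\chi$. Since $\mc{F}_{m+1} = \mc{E} \mc{F}_m$, an element of $\mc{B}$ is determined by its action on $\mc{F}_0 \oplus \mc{E}$. So $\mc{B}$ is finite-dimensional. Since $b^\ast b = 0$ only for $b = 0$, it is a $C^\ast$-algebra $\bigoplus \mathrm{End}(L_a)$, where we let $L_0$ correspond to $\chi$. As a module, $\mc{E} = \bigoplus L_a \ot R_a$, with $R_a \neq 0$ for $a \neq 0$. Give each $R_a$ any inner product.

\br
For $\xi, \eta \in \mc{E}$, the operator $\ip{\xi}{\eta}_{\mc{B}} = \xi^\ast \eta$ lies in $\mc{B}$, and $\ip{b \xi}{\eta}_{\mc{B}} = \ip{\xi}{b^\ast \eta}_{\mc{B}}$. By Schur's lemma this form is given by \eqref{Form} for some operators $G_{ab}$. They are positive semi-definite because each matrix $[\eta_i^\ast \eta_j]$ is a positive operator on a sum of copies of $\mc{F}$, on which $\mc{B}$ acts faithfully. By induction on $m$, the map $\eta_1 \ot \cdots \ot \eta_m \mapsto \eta_1 \cdots \eta_m 1$ preserves inner products. For $\xi_i = a_i$, it intertwines $S_i$ with multiplication by $x_i$. So $\phi$ is the distribution of $\mb{S}$.

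\br
Conversely, let $\mb{S}$ be given. Put $m_i = \chi(b_i)$ and $g_{is} = \chi(\ip{\xi_i}{\xi_s}_{\mc{B}})$. Since the $\xi_j$ span the $\mc{B}$-module $\mc{E}$, we can choose $B, C$ so that \eqref{Module} holds for $a_i = \ell(\xi_i)$. Take the free Sheffer family with these coefficients and no higher-order terms in $W, f$. Then \eqref{Recursion} gives, by induction, $P_{\vec{u}}(\mb{S}) \Omega = \xi_{u(1)} \ot \cdots \ot \xi_{u(m)}$. So the family is pseudo-orthogonal.
\end{proof}

\begin{Ex}
The free Meixner states of \cite{Ans07} are obtained for $R_0 = 0$, all other $R_a = \mf{C}$, $G_{a0} = 1$, diagonal $G_{ab}$, real $b_i$ with $\chi(b_i) = 0$, and $\set{\xi_i}$ the standard basis.

\br
Degenerate covariance cannot always be removed by discarding variables. Take $R_0 = 0$, $L_a = R_a = \mf{C}$ for $a = 1, 2$, $G_{10} = G_{21} = 1$, all other $G_{ab} = 0$, $b_i = 0$, and $\set{\xi_i}$ the standard basis. Then $\state{x_2^2} = 0$, but $\state{x_1 x_2^2 x_1} = 1$.
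\end{Ex}

\section{The $q$-deformed case}
\label{Section:Q}
\noindent
Throughout this section, $0 < \abs{q} < 1$ and $n \geq 2$.

\subsection{The classification}
\begin{Thm}
\label{Thm:Q}
A state on $\mf{C}\langle x_1, \ldots, x_n \rangle$ with non-degenerate covariance has a pseudo-orthogonal $q$-Sheffer family if and only if it is the joint distribution of one of the following $n$-tuples. In both cases, $\set{\xi_i}$ is a basis of an $n$-dimensional Hilbert space $\mc{H}$, and $m_i \in \mf{R}$.
\begin{enumerate}
\item[(a)]
On $\mc{F}_q(\mc{H})$ with the vacuum vector, for self-adjoint operators $T_i$ on $\mc{H}$,
\[
m_i + a^\ast(\xi_i) + p(T_i) + a(\xi_i).
\]
\item[(b)]
Let $\mc{H} = \mc{H}_0 \oplus \mc{H}_1$ with $\mc{H}_1 \neq 0$, and accordingly $\xi_i = \eta_i + \zeta_i$. On $(\mf{C} \oplus \mc{H}_1) \ot \mc{F}_q(\mc{H}_0)$ with the vector $(1,0) \ot 1$, for self-adjoint operators $T_i$ on $\mc{H}_1$,
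\[
m_i + \begin{pmatrix} 0 & \zeta_i^\ast \\ \zeta_i & T_i \end{pmatrix} \ot 1 + \begin{pmatrix} 1 & 0 \\ 0 & q \end{pmatrix} \ot \bigl(a^\ast(\eta_i) + a(\eta_i) \bigr).
\]
\end{enumerate}
\end{Thm}

\noindent
The theorem rests on the following proposition, whose proof takes up the remaining subsections.

\begin{Prop}
\label{Prop:Gamma}
Suppose \eqref{K} has a balanced solution $K = \bar{K}$ with constant term $1$. Then there is an orthogonal decomposition $\mc{H} = \mc{H}_0 \oplus \mc{H}_1$, in which either summand may be zero, such that for $\xi \in \mc{H}$, $\eta \in \mc{H}_0$ and $\zeta, \zeta' \in \mc{H}_1$,
\begin{equation}
\label{Gamma}
\gamma(\xi, \eta) = 0, \qquad \gamma(\eta, \zeta) = q \zeta \eta - \eta \zeta, \qquad \gamma(\zeta', \zeta) = - \zeta' \zeta.
\end{equation}
\end{Prop}

\begin{proof}[Proof of Theorem~\ref{Thm:Q}]
By Propositions~\ref{Prop:Normal} and \ref{Prop:Gamma}, we only need to consider $\gamma$ of the form \eqref{Gamma}. We may assume that each $z_j$ lies in $\mc{H}_0$ or in $\mc{H}_1$. Let $g = \sum_{z_j \in \mc{H}_1} z_j w_j$, and let $E = \sum z_{\vec{u}} w^{[\vec{u}]}$, summed over the words in the basis of $\mc{H}_0$. Then $\bar{D}(\eta) E = \eta E$ for $\eta \in \mc{H}_0$. Also $E = \bar{E}$, since the matrix of $f \mapsto \hat{f}$ is real and symmetric. Put
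\[
K = (1 + g) E.
\]
For $\eta \in \mc{H}_0$ and $\zeta \in \mc{H}_1$ we have $D(\zeta) K = \bar{\zeta} E$, and so
\begin{align*}
Y(\eta) K &= \bigl( \eta (1+g) + q g \eta - \eta g \bigr) E = (1 + qg) \eta E = \bar{D}(\eta) K, \\
Y(\zeta) K &= \bigl( \zeta (1+g) - \zeta g \bigr) E = \zeta E = \bar{D}(\zeta) K.
\end{align*}
Thus $K$ solves \eqref{K}. It is the only solution with constant term $1$, since \eqref{K} is a recursion for the coefficients of a balanced series. For self-adjoint $T$,
\[
p(T) K = \Bigl( \sum_j (T z_j) w_j + q \sum_{z_k \in \mc{H}_0} (T z_k) g w_k \Bigr) E.
\]
The first sum is self-conjugate. In the second one, all $z$-words end with a letter from $\mc{H}_1$, and all $w$-words end with the conjugate of a letter from $\mc{H}_0$. So \eqref{T} holds exactly when the second sum vanishes, that is, when $\mc{H}_1 = 0$ or $T \mc{H}_0 = 0$.

\br
If $\mc{H}_1 = 0$, the operators \eqref{Normal} are those in (a). Otherwise, for $f \in \mc{F}_q(\mc{H}_0)$,
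\begin{align*}
Y(\eta) f &= \eta f, & Y(\eta) (\zeta f) &= q \zeta \eta f, & D(\eta) (\zeta f) &= q \zeta D(\eta) f, \\
Y(\zeta') f &= \zeta' f, & Y(\zeta') (\zeta f) &= 0, & D(\zeta') (\zeta f) &= \ip{\zeta'}{\zeta} f,
\end{align*}
while $D(\zeta') f = p(T) f = 0$ and $p(T)(\zeta f) = (T \zeta) f$. So the operators \eqref{Normal} preserve the subspace $\mc{F}_q(\mc{H}_0) \oplus \mc{H}_1 \mc{F}_q(\mc{H}_0)$, and act on it as in (b).
\end{proof}

\begin{Cor}
The faithful states on $\mf{C}\langle \mb{x} \rangle$ with a pseudo-orthogonal $q$-Sheffer family are exactly those in part (a).
\end{Cor}

\begin{proof}
A faithful state has non-degenerate covariance. In (a), $P(\mb{X}) 1 \neq 0$ for $P \neq 0$, as one sees from the terms of highest degree. In (b), $Y(\zeta)^2 1 = 0$ for $\zeta \in \mc{H}_1$, so some polynomial of degree two has norm zero.
\end{proof}

\subsection{Two identities}
From now on, $K$ is as in Proposition~\ref{Prop:Gamma}. Define the logarithmic derivatives
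\[
\alpha(\xi) = (\bar{D}(\xi) K) K^{-1}, \qquad \beta(\xi) = (D(\xi) K) K^{-1} = \ol{\alpha(\xi)},
\]
and abbreviate $\alpha_i = \alpha(z_i)$, $\beta_i = \beta(z_i)$, $\gamma_{ij} = \gamma(z_i, z_j)$. Equation~\eqref{K} and its conjugate say that
\begin{equation}
\label{Linear}
\alpha_i = z_i + \sum_j \gamma_{ij} \beta_j, \qquad \beta_i = w_i + \sum_j \bar{\gamma}_{ij} \alpha_j.
\end{equation}
Since $D(\eta)$ commutes with $\bar{D}(\xi)$, we get the first identity,
\begin{equation}
\label{Flat}
D(\eta) \alpha(\xi) + \sigma(\alpha(\xi)) \beta(\eta) = \bar{D}(\xi) \beta(\eta) + \bar{\sigma}(\beta(\eta)) \alpha(\xi).
\end{equation}

\br
The second identity is best written for tensors. Let $\tau$ be the flip on $\mc{H} \ot \mc{H}$, and define the operator $C$ by $C(\xi \ot \eta) = \widehat{\gamma(\xi, \eta)}$. On $\mc{H}^{\ot 3}$, let
\[
s = \tau \ot 1, \quad t = 1 \ot \tau, \quad C_{12} = C \ot 1, \quad C_{23} = 1 \ot C, \quad \Pi = 1 + qt + q^2 st.
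\]
The operator $\Pi$ is invertible, because $\Pi (1 + qs)$ is the map $f \mapsto \hat{f}$ in degree three. By \eqref{K}, the coefficient of $w^{[\vec{v}]}$ in $K$ is $Y(z_{v(1)}) \cdots Y(z_{v(k)}) 1$. So $K = \bar{K}$ means that all the operators
\[
\Gamma_k : \xi_1 \ot \cdots \ot \xi_k \mapsto \bigl( Y(\xi_1) \cdots Y(\xi_k) 1 \bigr)^{\wedge}
\]
are self-adjoint. The Leibniz rule gives $\Gamma_2 = 1 + q \tau + C$, so that $C = C^\ast$, and
\begin{equation}
\label{Gamma3}
\begin{split}
\Gamma_3 &= (1 + qs + q^2 ts + \Pi C_{12}) (1 + qt + C_{23}) \\
&= \bigl( \Pi (\Gamma_2 \ot 1) - q (1 + qs + q^2 ts) t \bigr) (1 \ot \Gamma_2).
\end{split}
\end{equation}
Since $s C_{23} s = t C_{12} t$, the part of $\Gamma_3$ which is linear in $C$ equals
\[
\bigl[ C_{23} + (1+qt) C_{12} (1+qt) + q^2 (ts C_{23} + C_{23} st) \bigr] + q s C_{23} + q^3 C_{23} s.
\]
The bracket is self-adjoint, and so is the part of $\Gamma_3$ not involving $C$. Therefore
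\[
(q - q^3)(C_{23} s - s C_{23}) + C_{23} C_{12} \Pi^\ast = \Pi C_{12} C_{23}.
\]
Applied to $\xi \ot \eta \ot \zeta$, this reads
\begin{multline}
\label{Three}
(q - q^3) \bigl[ \eta \ot C(\xi \ot \zeta) - s(\xi \ot C(\eta \ot \zeta)) \bigr] \\
+ C_{23} \bigl[ C(\xi \ot \eta) \ot \zeta + q C(\xi \ot \zeta) \ot \eta + q^2 C(\eta \ot \zeta) \ot \xi \bigr] \\
= \Pi C_{12} \bigl( \xi \ot C(\eta \ot \zeta) \bigr).
\end{multline}

\subsection{Second derivatives}
Let $M$ be the matrix with entries $M_{im} = \sum_j \gamma_{ij} \bar{\gamma}_{jm}$, which have bidegree $(2,2)$. We first show that it has no constant eigenvector with a non-zero eigenvalue. This will imply that the second derivatives of $K$ can be expressed through the first ones.

\begin{Lemma}
\label{Lemma:Eigenvector}
If $M \rho = r \rho$ for a non-zero $\rho \in \mf{C}^n$ and a polynomial $r$, then $r = 0$.
\end{Lemma}

\begin{proof}
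Suppose $r \neq 0$. We may assume that $e = \sum \bar{\rho}_j z_j$ is a unit vector. Let $U$ be the orthogonal complement of $\set{\nu : \gamma(\nu, e) = 0}$, with an orthonormal basis $\set{u_a}$. The hypothesis says that
\[
\sum_a \gamma(\xi, u_a) \ol{\gamma(u_a, e)} = \ip{e}{\xi} r \quad \text{for all } \xi.
\]
The $\gamma(u_a, e)$ are linearly independent. Hence $C$ vanishes on $e^\perp \ot U$, as well as on $U^\perp \ot e$, and its range is orthogonal to both of these spaces. For $u \in U$, put $\omega_u = C(e \ot u)$ and $\omega'_u = C(u \ot e)$. The map $u \mapsto \omega'_u$ is injective, and $u \mapsto \omega_u$ is non-zero. Note that $U \neq \mc{H}$, since otherwise $e \in U$ and $\omega'_u = 0$ for all $u \perp e$.

\br
\emph{Step 1: $U = e^\perp$.}
Apply \eqref{Three} to $(\xi, \eta, u)$ with $\eta \perp e$, $u \in U$:
\begin{equation}
\label{I}
\ip{e}{\xi} \bigl[ (q - q^3) \eta \ot \omega_u + q C_{23}(\omega_u \ot \eta) \bigr] + \sum_a \ip{\omega'_{u_a}}{\xi \ot \eta} u_a \ot \omega_u = 0.
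\end{equation}
Apply it also to $(\xi, \nu, e)$ with $\nu \perp U$. If $u$ denotes the projection of $\xi$ onto $U$, we get
\begin{equation}
\label{II}
(q - q^3) \nu \ot \omega'_u + q C_{23}(\omega'_u \ot \nu) + \sum_a \ip{\omega_{u_a}}{\xi \ot \nu} e \ot \omega'_{u_a} = 0.
\end{equation}
Taking $\xi \perp e$ in \eqref{I} and $\xi \perp U$ in \eqref{II} shows that for all $u \in U$,
\[
\omega'_u \perp e^\perp \ot e^\perp, \qquad \omega_u \perp U^\perp \ot U^\perp.
\]
Suppose $U^\perp \neq \mf{C} e$. Then there are $\eta \perp e$ and $\nu \perp U$ with $\ip{\eta}{\nu} \neq 0$. For any such pair, contract the first factor of \eqref{II} with $\eta$:
\[
(1 - q^2) \ip{\eta}{\nu} \omega'_u = - \ip{\eta \ot e}{\omega'_u} C(e \ot \nu).
\]
So $\dim U = 1$, and $\eta \notin U^\perp$. Next, contract the first factor of \eqref{I} with $\nu$, for $\xi = e$:
\[
(1 - q^2) \ip{\nu}{\eta} \omega_u = - C(v \ot \eta), \qquad v = (\nu^\ast \ot 1) \omega_u.
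\]
So $v \neq 0$ for $u \neq 0$. The orthogonality relations for $\omega_u$ give $v \in U$ and $v \perp e$. Thus $U \perp e$, and $U^\perp$ properly contains $\mf{C} e$. But then we could have chosen $\eta = \nu$, contradicting $\eta \notin U^\perp$.

\br
\emph{Step 2.}
Now the range of $C$ lies in $e \ot U + U \ot e$. So there are operators $B, B', F, F'$ on $U$ with
\[
\gamma(e, u) = e (Bu) + (B'u) e, \qquad \gamma(u, e) = (Fu) e + e (F'u).
\]
The coefficients of $r$ are the entries of $B F^\ast$, $B' F^\ast$, $B F'^\ast$ and $B' F'^\ast$. By \eqref{Linear},
\[
\alpha(e) = (1 - r)^{-1} (e + f), \qquad f = \sum_a \gamma(e, u_a) \bar{u}_a.
\]
The part of \eqref{Flat} of bidegree $(3,3)$, for $\xi = \eta = e$, says that
\[
\bigl[ q \, e \bar{r} \bar{e} + q^3 r e \bar{e} \bigr] + \bigl[ D(e)(r f) + q^2 f \bar{f} \bigr]
\]
is self-conjugate. Sort the monomials by their type, which records the positions of $e$ and of the letters from $U$ in the $z$-word and in the $w$-word. Words in the first bracket have one letter from $U$, and those in the second have two.

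\br
In the first bracket, no $w$-word has type $eeU$. So the terms whose $z$-word has this type vanish, which means that $F' B^\ast = F' B'^\ast = 0$. The terms of types $(eUe, Uee)$ and $(Uee, eUe)$ have coefficient matrices $q F B'^\ast + q^3 B F^\ast$ and $q^3 B' F'^\ast = 0$, respectively. Therefore
\begin{equation}
\label{BF}
F B'^\ast = - q^2 B F^\ast.
\end{equation}
All the $w$-words in $r$ now have type $Ue$. So those in $D(e)(rf)$ have type $UeU$, while those in $f \bar{f}$ have type $UeU$ or $UUe$. None has type $eUU$. Hence the term of type $(eUU, UUe)$, which is
\[
q^2 \sum_{a,b} e (B u_a) u_b \; \ol{u_a (B' u_b) e},
\]
vanishes. So $B = 0$ or $B' = 0$. By \eqref{BF}, $B F^\ast = B' F^\ast = 0$, and $r = 0$.
\end{proof}

\noindent
Let $\mc{N}$ be the left module over the polynomials in $\mb{z}, \mb{w}$ generated by $1, \beta_1, \ldots, \beta_n$. By \eqref{Linear} it is also generated by $1, \alpha_1, \ldots, \alpha_n$, so $\bar{\mc{N}} = \mc{N}$. The same equations give
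\begin{equation}
\label{Strip}
\partial_k \beta_l = \sum_i \bar{\gamma}_{li} \Bigl( \delta_{ik} + \sum_j (\partial_k \gamma_{ij}) \beta_j \Bigr).
\end{equation}
It follows that $\mc{N}$ is invariant under all $\partial_k$, and so under all $\bar{\partial}_k$.

\begin{Lemma}
\label{Lemma:Second}
$\mc{N} K$ is invariant under all $D_l$ and $\bar{D}_i$.
\end{Lemma}

\begin{proof}
By the Leibniz rule, it suffices to show that the series $A_{il} = (D_l \bar{D}_i K) K^{-1}$ lie in $\mc{N}$. Write $\equiv$ for equality modulo $\mc{N}$. By \eqref{Linear},
\[
\bar{D}_i K = \Bigl( z_i + \sum_j \gamma_{ij} w_j \Bigr) K + \sum_m M_{im} \bar{D}_m K.
\]
Apply $D_l$, and then conjugate using $\bar{A}_{il} = A_{li}$. This gives
\[
A_{il} \equiv q^2 \sum_m M_{im} A_{ml}, \qquad A_{il} \equiv q^2 \sum_m \bar{M}_{lm} A_{im}.
\]
Let $\Delta$ range over the operators $\partial_a \partial_b \bar{\partial}_c \bar{\partial}_d$. Then $M_\Delta = q^2 \Delta M$ and $N_\Delta = q^2 (\Delta \bar{M})^T$ are scalar matrices, and
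\[
\Delta A \equiv M_\Delta A \equiv A N_\Delta.
\]
So the $\Delta$'s act on the finite-dimensional complex space $\mc{Q}$ spanned by the classes of the $A_{il}$. They commute on it, since both $\Delta \Delta' A$ and $\Delta' \Delta A$ are congruent to $M_\Delta A N_{\Delta'}$.

\br
If one of them is not nilpotent on $\mc{Q}$, there is a non-zero functional $\lambda$ on $\mc{Q}$ with $\lambda \circ \Delta = c_\Delta \lambda$ for all $\Delta$, and some $c_\Delta \neq 0$. A non-zero column $\rho$ of the matrix $\lambda(A)$ then satisfies $M_\Delta \rho = c_\Delta \rho$ for all $\Delta$, contrary to Lemma~\ref{Lemma:Eigenvector}. So they are all nilpotent, and for large $k$,
\[
M_{\Delta_1} \cdots M_{\Delta_k} A \equiv \Delta_k \cdots \Delta_1 A \equiv 0.
\]
The products $M_{\Delta_1} \cdots M_{\Delta_k}$ are the coefficients of $q^{2k} M^k$. Therefore $A \equiv q^{2k} M^k A \equiv 0$.
\end{proof}

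\subsection{The free field}
Let $\mf{F}$ be the free skew field on $w_1, \ldots, w_n$ over $\mf{C}$. We use two known facts about it. A square matrix is \emph{full} if it does not factor through a smaller size.
\begin{enumerate}
\item[(i)]
$\mf{F}$ is obtained from $\mf{C}\langle \mb{w} \rangle$ by universally inverting all full matrices, and each of its elements is an entry of the inverse of such a matrix \cite[Chapter 7]{Cohn}.
\item[(ii)]
$\mf{F}$ embeds in the skew field of Malcev--Neumann series over the ordered free group with generators $w_i$ \cite{Lewin}.
\end{enumerate}
By (ii), taking the leading coefficient is a homomorphism $\mf{F}^\times \rightarrow \mf{C}^\times$. So if $c, d \in \mf{F}^\times$ and $cd = \mu dc$ for a scalar $\mu$, then $\mu = 1$.

\br
By (i), the substitutions $c \mapsto c(\mu \mb{w})$ for $\mu \in \mf{C}^\times$, and in particular $\bar{\sigma}$, extend to automorphisms of $\mf{F}$. We call $c$ homogeneous of degree $m \in \mf{Z}$ if $c(\mu \mb{w}) = \mu^m c$ for all $\mu$. The homomorphism $c \mapsto \left( \begin{smallmatrix} \bar{\sigma} c & \bar{D}_i c \\ 0 & c \end{smallmatrix} \right)$ also extends, and this defines $\bar{D}_i$ on $\mf{F}$, with the same Leibniz rule.

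\begin{Lemma}
\label{Lemma:Constants}
If $c \in \mf{F}^\times$ is homogeneous of degree $m$ and $\bar{D}_i c = 0$ for all $i$, then $m = 0$.
\end{Lemma}

\begin{proof}
Let $\mf{D}$ be the skew field of twisted Malcev--Neumann series \cite{Neumann} over the free group on $y_1, \ldots, y_n$, with coefficients in $\mf{F}$ and with $d \, y_i = y_i \bar{\sigma}(d)$ for $d \in \mf{F}$. For a full matrix $L$, both $L(\mb{w})$ and, by (ii), $L(\mb{y})$ are invertible over $\mf{D}$.

\br
Let $\lambda$ be a central indeterminate. By (i), $\mb{w} \mapsto \mb{w} + \lambda \mb{y}$ extends to a homomorphism $\Phi$ from $\mf{F}$ to the ring of series $\sum \lambda^{\abs{\vec{u}}} y_{\vec{u}} d_{\vec{u}}$ with $d_{\vec{u}} \in \mf{F}$. Let $D_i^y$ be the $q$-derivative acting on the words $y_{\vec{u}}$. It satisfies the Leibniz rule twisted by the automorphism which multiplies both $\mb{y}$ and $\mb{w}$ by $q$. So the maps $D_i^y \Phi$ and $\lambda \Phi \bar{D}_i$ satisfy the same Leibniz rule. They agree on the generators, and therefore on $\mf{F}$. Thus $D_i^y \Phi(c) = 0$ for all $i$, and $\Phi(c) = c$.

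\br
Write $c = (L^{-1})_{11}$ with $L$ full. Apply $\Phi$ to $c(\mu \mb{w}) = \mu^m c$ and rescale $\lambda$. We get
\[
\bigl( L(\mu \mb{w} + \lambda \mb{y})^{-1} \bigr)_{11} = \mu^m c, \qquad \mu \in \mf{C}^\times,
\]
as rational functions of $\lambda$ over $\mf{D}$. Since $L(\mb{y})$ is invertible, so is $L(\mu \mb{w} + \mb{y})$ for all but finitely many $\mu$, and for these we may set $\lambda = 1$. The left-hand side becomes a rational function of $\mu$ which is regular at $0$, with the non-zero value $c(\mb{y})$ there. Hence $m = 0$.
\end{proof}

\subsection{Polynomial solutions}
We now regard $K$ and the elements of $\mc{N}$ as power series in $\mb{z}$ with coefficients in $\mf{F}$, which commute with $\mb{z}$. In this subsection, ``degree'' and ``constant term'' refer to $\mb{z}$. Let
\[
\mc{M} = \mf{F}\langle \mb{z} \rangle + \sum_j \mf{F}\langle \mb{z} \rangle \beta_j.
\]
By Lemma~\ref{Lemma:Second}, $\mc{M} K$ is invariant under all $D_l$ and $\bar{D}_i$. For $\mu \in \mf{C}^\times$, let $\theta_\mu$ be the substitution $(\mb{z}, \mb{w}) \mapsto (\mu \mb{z}, \mu^{-1} \mb{w})$. It fixes $K$ and multiplies $\beta_j$ by $\mu^{-1}$.

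\br
The next lemma is an analog of the classical fact that a finitely generated module with a connection is locally free.

\begin{Lemma}
\label{Lemma:Cyclic}
$\mc{M} = \mf{F}\langle \mb{z} \rangle g$ for a series $g$ with constant term $1$ which is fixed by all $\theta_\mu$.
\end{Lemma}

\begin{proof}
All subspaces in this proof are left $\mf{F}$-subspaces. For a subspace $R$, let $\partial R = \sum_k \partial_k R$. Call a finite-dimensional $R \subset \mc{M}$ \emph{recurrent} if its elements have no constant term and $R \subset \partial R$. We first show that only $R = 0$ is recurrent.

\br
Let $\mc{S}$ be the span of $1$ and all $\beta_j$, $z_i \beta_j$. By \eqref{Strip}, $\partial \mc{S} \subset \mc{S}$, and each element of $\mc{M}$ is sent into $\mc{S}$ by all sufficiently long products of the $\partial_k$. A recurrent $R$ satisfies $R \subset \partial^m R$ for all $m$, and so lies in $\mc{S}$. Sums of recurrent subspaces are recurrent, so there is a largest one. Denote it by $R$. It is invariant under all $\theta_\mu$.

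\br
If $f$ has no constant term, then $\partial_k(fK) = (\partial_k f) K$. Also, $\bar{D}_i$ commutes with $\partial_k$, and by the Leibniz rule $RK + \bar{D}_i(RK)$ is a finite-dimensional subspace of $\mc{M} K$. It follows that $(RK + \bar{D}_i(RK)) K^{-1}$ is recurrent. Hence $\bar{D}_i(RK) \subset RK$.

\br
Choose words $\vec{u}_1, \ldots, \vec{u}_r$ and a basis $f_1, \ldots, f_r$ of $RK$ such that the coefficient of $z_{\vec{u}_b}$ in $f_a$ is $\delta_{ab}$. An element of $RK$ is determined by its coefficients at these words. So $\bar{D}_i f_a = 0$ and $\theta_\mu f_a = \mu^{\abs{\vec{u}_a}} f_a$. The coefficient of $z_{\vec{u}}$ in $f_a$ is therefore annihilated by all $\bar{D}_i$, and is homogeneous of degree $\abs{\vec{u}} - \abs{\vec{u}_a}$. By Lemma~\ref{Lemma:Constants}, each $f_a$ is a polynomial. Since $RK \subset \partial(RK)$ and $\partial$ lowers the degree, $R = 0$.

\br
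Now let $\mc{S}_0 = \mc{S}$, let $R_j$ consist of the elements of $\mc{S}_j$ with no constant term, and let $\mc{S}_{j+1} = \partial R_j$. By induction, $\mc{S}_{j+1} \subset \mc{S}_j$. Suppose $R_j \neq 0$. It is not recurrent, so $\mc{S}_{j+1} \neq \mc{S}_j$. Also $\mc{S}_{j+1} \not \subset R_j$, since otherwise all the coefficients of the elements of $R_j$ would vanish. As $R_j$ has codimension one in $\mc{S}_j$,
\[
\mc{S}_j = \mc{S}_{j+1} + R_j \subset \mc{S}_{j+1} + \sum_k z_k \mc{S}_{j+1}.
\]
So we eventually reach a one-dimensional $\mc{S}_j = \mf{F} g$ which generates $\mc{M}$, where $g$ has constant term $1$. Each $\mc{S}_j$ is invariant under $\theta_\mu$, so $\theta_\mu g = g$.
\end{proof}

\begin{Lemma}
\label{Lemma:Vector}
There are $u, b \in \mc{H}$, with $u \neq 0$, such that $\gamma(\xi, u) = \xi b$ for all $\xi \in \mc{H}$.
\end{Lemma}

\begin{proof}
Let $E = gK$, so that $\mc{M} K = \mf{F}\langle \mb{z} \rangle E$. There are $Q, a_i, b_l \in \mf{F}\langle \mb{z} \rangle$ with
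\[
K = QE, \qquad \bar{D}_i E = a_i E, \qquad D_l E = b_l E.
\]
Then $\bar{D}_i K = \tilde{\alpha}_i E$ and $D_l K = \tilde{\beta}_l E$ for the polynomials
\[
\tilde{\alpha}_i = \bar{D}_i Q + \bar{\sigma}(Q) a_i, \qquad \tilde{\beta}_l = D_l Q + \sigma(Q) b_l.
\]
Note that $\tilde{\beta}_l \neq 0$. By \eqref{K},
\begin{equation}
\label{Polynomial}
\tilde{\alpha}_i = z_i Q + \sum_j \gamma_{ij} \tilde{\beta}_j.
\end{equation}
We claim that $\deg \tilde{\alpha} \leq \deg \tilde{\beta} + 1$, where the degree of a tuple is the largest degree of its entries.

\br
If all $b_l = 0$, then $E = 1$ and all $a_i = 0$. So $\deg \tilde{\beta} = \deg Q - 1$ and $\deg \tilde{\alpha} \leq \deg Q$. Otherwise, let $k$ be the largest degree of the $b_l$, so that $\deg \tilde{\beta} = \deg Q + k$. If the claim fails, some $a_i$ has degree $m \geq k+2$. As in \eqref{Flat},
\[
D_l a_i + \sigma(a_i) b_l = \bar{D}_i b_l + \bar{\sigma}(b_l) a_i.
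\]
Choose $l$ with $\deg b_l = k$. Since $\theta_\mu b_l = \mu^{-1} b_l$, the coefficients of $b_l$ in degree $k$ are homogeneous of degree $k+1$. Compare the coefficients of the lexicographically largest word of length $m + k$ on the two sides. We get $q^m cd = q^{k+1} dc$ for some $c, d \in \mf{F}^\times$. This forces $q^m = q^{k+1}$, a contradiction.

\br
Let $N = \deg \tilde{\beta}$. By the claim, the part of \eqref{Polynomial} of degree $N + 2$ is
\[
0 = z_i Q^{(N+1)} + \sum_j \gamma_{ij} \tilde{\beta}_j^{(N)},
\]
where superscripts denote homogeneous components. Fix a word of length $N$ which occurs in some $\tilde{\beta}_j$. Keep only the terms which end with this word, and delete it. Then apply to the coefficients a $\mf{C}$-linear functional on $\mf{F}$, chosen so that the resulting coefficients $c_j \in \mf{C}$ of $\gamma_{ij}$ are not all zero. We obtain $\sum_j \gamma_{ij} c_j = z_i b$, with $b \in \mc{H}$ independent of $i$. Take $u = \sum c_j z_j$.
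\end{proof}

\subsection{End of the proof}
Take $u$ in Lemma~\ref{Lemma:Vector} to be a unit vector. Proposition~\ref{Prop:Gamma} follows from the next two lemmas.

\begin{Lemma}
If $b \neq 0$, then \eqref{Gamma} holds with $\mc{H}_0 = 0$.
\end{Lemma}

\begin{proof}
We have $C(\xi \ot u) = \xi \ot b + q b \ot \xi$. Compressing $C$ to $\mc{H} \ot u$ shows that the operator $\ip{u}{b} + q b u^\ast$ on $\mc{H}$ is self-adjoint. It has the eigenvalue $\ip{u}{b}$ on $u^\perp \neq 0$, so this number is real. Hence $b u^\ast$ is self-adjoint, and $b = c u$ with $c$ real and non-zero.

\br
Let $v \perp u$ be a unit vector. Apply \eqref{Three} to $(v, u, u)$, and take the inner product with $u \ot v \ot u$:
\[
-(q - q^3) q c + c^2 (1+q)(q + q^3) = c^2 (1+q)(q + q^2).
\]
This simplifies to $q^2 (1 - q^2) c (1 + c) = 0$. So $c = -1$, and $Y(\xi) u = 0$ for all $\xi$. Then $\Gamma_2$ and $\Gamma_3$ vanish on tensors with last factor $u$, and their ranges are orthogonal to such tensors.

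\br
Let $\omega = \Gamma_2 \omega_0$. Apply the second line of \eqref{Gamma3} to $\xi \ot \omega_0$, and contract the last factor with $u$. The term $\Pi (\Gamma_2 \ot 1)(\xi \ot \omega)$ contributes nothing, since $(\Gamma_2 \ot 1)(\xi \ot \omega) \in \mc{H} \ot u^\perp \ot u^\perp$. We are left with
\[
(1 + q \tau) \bigl( \xi \ot (u^\ast \ot 1) \omega \bigr) + q^2 \ip{u}{\xi} \tau \omega = 0.
\]
Taking $\xi = v$ gives $(u^\ast \ot 1) \omega = 0$, and then taking $\xi = u$ gives $\omega = 0$. So $\Gamma_2 = 0$, which means that $\gamma(\xi, \eta) = - \xi \eta$ for all $\xi, \eta$.
\end{proof}

\begin{Lemma}
If $b = 0$, then \eqref{Gamma} holds with $\mc{H}_0 = \set{\eta : \gamma(\cdot, \eta) = 0}$.
\end{Lemma}

\begin{proof}
Let $u$ be any unit vector in $\mc{H}_0$, and $V = u^\perp$. The range of $C$ lies in $\mc{H} \ot V$. So for $v \in V$ and $\omega \in V \ot V$ we may write
\[
C(u \ot v) = u \ot hv + Jv, \qquad C \omega = u \ot J^\ast \omega + C' \omega,
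\]
where $J : V \rightarrow V \ot V$, and $h, C'$ are self-adjoint operators on $V$ and $V \ot V$.

\br
Apply \eqref{Three} to $(u, u, v)$. Its components in $u \ot V \ot V$, $V \ot u \ot V$ and $V^{\ot 3}$ give
\begin{equation}
\label{J}
\begin{gathered}
(q - q^3) J = (1 + q\tau)(h \ot 1) J, \qquad -(q - q^3) J = q^2 \tau (h \ot 1) J, \\
(J \ot 1) J = 0.
\end{gathered}
\end{equation}
Apply it also to $(v', u, v)$ with $v, v' \in V$. The component in $u \ot V \ot V$ gives
\begin{equation}
\label{Z}
C' Z = 1 \ot h + \frac{1}{q - q^3} (1 + q \tau) \mc{J},
\end{equation}
where
\[
Z = 1 + \frac{q}{1 - q^2} (h \ot 1) \tau, \qquad \mc{J} = (J^\ast \ot 1)(1 \ot J).
\]

\br
\emph{Step 1: $J = 0$.}
By \eqref{J}, $\tau J = -(q + q^2) J$. Suppose $J \neq 0$. Since $q + q^2 \neq -1$, we must have $q + q^2 = 1$. Then $\tau J = -J$, $(h \ot 1) J = J$ and $Z^\ast = 1 + (1 \ot h) \tau$. Let $L \subset V$ be the smallest subspace such that $JV \subset L \ot L$, and $L^\perp$ its complement in $V$. Then $h = 1$ and $J = 0$ on $L$. So $\mc{J}$ takes values in $L^\perp \ot L$, and vanishes on this space.

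\br
Both $Z^\ast C' Z$ and $Z^\ast (1 \ot h) = 1 \ot h + (h \ot h) \tau$ are self-adjoint. By \eqref{Z}, so is $Z^\ast (1 + q\tau) \mc{J}$. This operator vanishes on $L^\perp \ot L$, so its range is orthogonal to $L^\perp \ot L$. But its component in that space is $(1 + q) \mc{J}$. Hence $\mc{J} = 0$. On the other hand, for an orthonormal basis $\set{v_j}$ of $V$,
\[
\sum_j \ip{v \ot v_j}{\mc{J}(v_j \ot v)} = \ip{Jv}{\tau J v} = - \Vert Jv \Vert^2.
\]
This contradicts $J \neq 0$.

\br
\emph{Step 2.}
Now $C' Z = 1 \ot h$. If $hv = 0$, then $Z$ fixes each $v' \ot v$, and so $C'(v' \ot v) = 0$. Therefore $\mc{H}_0 = \mf{C} u \oplus \ker h$, and $\mc{H}_1 = \mc{H}_0^\perp$ is the range of $h$. If $h = 0$ we are done, so assume $h \neq 0$. Then $C' \neq 0$.

\br
Choose the basis so that $h v_j = (1 - q^2) c_j v_j$. Then $\gamma(u, v_j) = c_j (u v_j - q v_j u)$, and
\[
\alpha(u) = u \Bigl( 1 + \sum_j c_j v_j \beta(v_j) \Bigr) - q \sum_j c_j v_j u \beta(v_j).
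\]
Since $J = 0$, equations~\eqref{Linear} show that for $v \in V$, the series $\beta(v)$ contains neither $u$ nor $\bar{u}$. Denote by $\beta^{(k)}(v)$ its part of bidegree $(k, k+1)$. Thus $\beta^{(0)}(v) = \bar{v}$ and $\beta^{(1)}(v) = \sum_j \ol{\gamma(v, v_j)} v_j$. Fix $v$ with $\beta^{(1)}(v) \neq 0$. By \eqref{Flat},
\[
D(v) \alpha(u) + \sigma(\alpha(u)) \beta(v) = \bar{\sigma}(\beta(v)) \alpha(u).
\]
On the left-hand side, $u$ is always the first or the second letter of the $z$-word. So the terms on the right in which it is the third letter add up to zero:
\[
\beta^{(2)}(v) \, u \Bigl( 1 + \sum_j c_j v_j \beta(v_j) \Bigr) = \beta^{(1)}(v) \sum_j c_j v_j u \beta(v_j).
\]
In the lowest degree this says that $\beta^{(2)}(v) = \beta^{(1)}(v) G$, where $G = \sum_j c_j v_j \bar{v}_j$. Substitute this, cancel $\beta^{(1)}(v)$, and pass to the next degree:
\[
G u G = \sum_j c_j v_j u \beta^{(1)}(v_j).
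\]
So if $c_j \neq 0$, then $\beta^{(1)}(v_j) = \bar{v}_j G$, that is, $\gamma(v_j, v_k) = c_k v_j v_k$ for all $k$. For such $j$, applying $C' Z = 1 \ot h$ to $v_j \ot v_j$ gives
\[
(1 + q) c_j (1 + q c_j) = (1 - q^2) c_j,
\]
and $c_j = -1$. Thus $\gamma(\zeta', \zeta) = - \zeta' \zeta$ and $\gamma(u, \zeta) = q \zeta u - u \zeta$ for $\zeta, \zeta' \in \mc{H}_1$. Since $u$ was an arbitrary unit vector in $\mc{H}_0$, this proves \eqref{Gamma}.
\end{proof}

\begin{Remark}
Non-degeneracy of the covariance entered through Proposition~\ref{Prop:Normal}, which makes $C$ self-adjoint. For $q = 0$, Theorem~\ref{Thm:Free} does not need this hypothesis, and dropping it produces new states. We do not know whether the same happens for $q \neq 0$.
\end{Remark}

\end{document}
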